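\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\cost}{\mathsf{c}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\Eth}{\text{\normalfont\DH}}
\newcommand{\prop}[1]{\mathsf{\Lambda}^{\bullet\ast}_{#1}}
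\newcommand{\sa}[1]{\mathfrak{sa}(#1)}
\newcommand{\St}{\mathscr{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\Sp}{Sp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A complete metric on proper quantum metric spaces]{A complete Gromov-Hausdorff metric on the class of pinned Proper Quantum Metric Spaces}
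\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L89, 46L30, 58B34.}

\begin{abstract}
We construct a complete, separable metric on the isometry classes of proper quantum metric spaces with a base state, and we characterize its relatively compact sets by an analogue of Gromov's compactness theorem. No commutative subalgebra has to be chosen. Convergence for Latr\'emoli\`ere's metametric implies convergence for this metric. On classical proper spaces it induces exactly the pointed Gromov-Hausdorff topology, and on quantum compact metric spaces of bounded diameter it induces exactly the topology of the pointed propinquity. We deduce that metametric convergence implies Gromov-Hausdorff convergence in the first case, and propinquity convergence with no loss in the Leibniz inequality in the second. We also remove the hypothesis of finite dimensional approximability from the compactness theorem for the propinquity of Leibniz spaces.
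\end{abstract}
\maketitle
\tableofcontents

Gromov's convergence of pointed proper metric spaces \cite{Gromov} owes much of its use to the existence of limits: a sequence whose balls have uniformly bounded covering numbers has a convergent subsequence. In noncommutative metric geometry, a space is a C*-algebra with a seminorm that stands for the Lipschitz constant \cite{Connes,R98}. In the unital case, completeness and compactness theorems were proved by Rieffel \cite{R04} for his quantum Gromov-Hausdorff distance, and by Li \cite{Li} for a distance which detects the product. Kerr \cite{Kerr} detects the product through the matrix order. Latr\'emoli\`ere's dual propinquity \cite{Ldual,Ltri}, which stays within the class of Leibniz seminorms, is complete. Its compactness theorem \cite{Lcomp} applies to limits of finite dimensional spaces.

The locally compact theory is due to Latr\'emoli\`ere \cite{L07,L13,L14,L25}, and \cite{L25} is our starting point. A pointed proper quantum metric space there carries a base state, called a pin, and a commutative subalgebra, called a topography. Such spaces are compared by local metametrics $\eth_r$, for $r\geq 1$, and by a metametric $\Eth$ assembled from them. The main result of \cite{L25} is that $\Eth$ satisfies a relaxed triangle inequality and vanishes exactly between isometric spaces. Completeness and compactness are not treated. For classical spaces, the comparison with Gromov-Hausdorff convergence is made in one direction only. For compact spaces, convergence for $\Eth$ is shown to imply convergence for a propinquity whose tunnels satisfy a weakened Leibniz inequality.

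\medskip

We work with a class which contains all the spaces of \cite{L25}, with their topographies forgotten, and all Leibniz quantum compact metric spaces with a state (Definition \ref{proper-def}). Let $\mathscr{P}$ be the set of its members up to *-isomorphisms preserving the seminorm and the base state.

\begin{maintheorem}
The function $\dist$ of Definition \ref{dist-def} is a metric on $\mathscr{P}$, with the following properties.
\begin{enumerate}
\item The space $(\mathscr{P},\dist)$ is complete and separable.
\item A subset of $\mathscr{P}$ is relatively compact if, and only if, it is tight (Definition \ref{tight-def}).
\item Convergence for $\Eth$, or merely for each $\eth_r$, implies convergence for $\dist$.
\item Pointed proper metric spaces, with the pointed Gromov-Hausdorff topology, embed homeomorphically onto a closed subset of $\mathscr{P}$.
\item A sequence of pointed quantum compact metric spaces converges to another such space for the pointed propinquity if, and only if, it does so for $\dist$ and its diameters are bounded.
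\end{enumerate}
\end{maintheorem}

This gathers Theorems \ref{zero-thm}, \ref{polish-thm}, \ref{meta-thm}, \ref{compact-thm} and \ref{classical-thm}. Three consequences concern only the existing distances. Metametric convergence of classical spaces implies pointed Gromov-Hausdorff convergence. Convergence of compact spaces for $\Eth$ implies convergence for the propinquity defined with exactly Leibniz tunnels. Finally, Gromov's compactness criterion holds for the propinquity on all Leibniz quantum compact metric spaces (Corollary \ref{gromov-cor}).

We stress that $\dist$ does not metrize the hypertopology of \cite{L25}: it has strictly more convergent sequences (Example \ref{M2-ex}). Also, completeness is asserted for $\mathscr{P}$, and not for the subclass studied in \cite{L25}.

\medskip

In \cite{L25}, estimates are localized by compressing with an element of small Lipschitz seminorm. Composing two estimates multiplies the cutoffs, which is why they are taken in a commutative algebra. We localize additively instead. An error counts as small when it is dominated by a positive element $g$ whose value at the base state and whose Lipschitz seminorm are both small. Classically, $g$ resembles $\eps(1+d(x_0,\cdot))$. Such errors can be added whether or not they commute.

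Several ingredients come from earlier work. Pins and exhaustive sequences are from \cite{L25}. The comparison of Lipschitz balls, rather than state spaces, follows Li \cite{Li}. The recovery of the product from the order on $2\times2$ matrices goes back to Choi \cite{Choi}, and was used in this subject by Kerr \cite{Kerr}. Limits are built from the Lip-ultraproduct of Guido and Isola \cite{GI}. The two main new steps are the extraction of a proper space from an ultraproduct (Theorem \ref{core-thm}), and the construction of an exactly Leibniz tunnel from an approximately multiplicative relation (Theorem \ref{holder-thm}).

\section{Pinned Proper Quantum Metric Spaces}

We first describe our spaces and attach a unital object to each of them. We then explain how the size of an error is measured near the base state.

\subsection{Proper spaces and their unitizations}

\begin{notation}
We write $\sa{\A}$ and $\St(\A)$ for the self-adjoint part and the state space of a C*-algebra $\A$, and $\Re a=\frac{a+a^*}{2}$, $\Im a=\frac{a-a^*}{2i}$. The algebra $\A^+$ is obtained by adjoining a new unit, even when $\A$ has one, and states of $\A$ are extended to states of $\A^+$. We identify $a\in\A$ with $1\otimes a\in M_2(\A)$, and we apply linear maps to matrices entrywise.
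\end{notation}

\begin{definition}
A \emph{Leibniz seminorm} on $\A$ is a lower semicontinuous seminorm $\Lip:\sa{\A}\to[0,\infty]$, finite on a dense subspace $\dom\Lip$, such that
\[
\max\{\Lip(\Re(ab)),\Lip(\Im(ab))\}\leq\|a\|\Lip(b)+\Lip(a)\|b\|\qquad(a,b\in\dom\Lip).
\]
We set $\mk_\Lip(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}$ for $\varphi,\psi\in\St(\A)$, and
\[
B_t(\A)=\{a\in\sa{\A}:\|a\|\leq1,\ \Lip(a)\leq t\}\qquad(0<t\leq1).
\]
A \emph{Leibniz triple} $\bE=(\E,\Lip,\mu)$ consists of a unital C*-algebra, a Leibniz seminorm with $\Lip(1)=0$, and a state.
\end{definition}

Note that $\dom\Lip+i\dom\Lip$ is a *-algebra. We use the letters $\Lip$ and $\mu$ for several algebras at once when the argument shows which one is meant.

\begin{definition}\label{proper-def}
A \emph{pinned proper quantum metric space}, or \emph{proper space} for short, is a triple $\bA=(\A,\Lip,\mu)$ of a separable C*-algebra, a Leibniz seminorm and a state, such that:
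\begin{enumerate}
\item[(P1)] $cB_1(\A)c$ is totally bounded for every $c\in\sa{\A}$;
\item[(P2)] $\{\varphi\in\St(\A):\mk_\Lip(\varphi,\mu)<\infty\}$ is weak* dense in $\St(\A)$;
\item[(P3)] there is an \emph{exhaustive sequence}, that is, a sequence of positive contractions $h_n\in\A$ with $\Lip(h_n)\to0$ and $\mu(h_n)\to1$.
\end{enumerate}
An \emph{isometry} between proper spaces is a *-isomorphism preserving $\Lip$ and $\mu$.
\end{definition}

The pinned proper quantum metric spaces of \cite[Section 1]{L25} are proper spaces once their seminorms are restricted to self-adjoint elements. Indeed, (P1) is equivalent to the requirement made there that the Fortet-Mourier distance induce the weak* topology; see \cite[Theorem 4.1]{L07} and \cite[Section 1.1]{L25}. Condition (P2) is the definition of a pin. Condition (P3) follows by normalizing and squaring the exhaustive sequences of \cite{L25}.

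\medskip

For $u,v$ in a unital C*-algebra and $\sigma>0$, expanding a square gives
\begin{equation}\label{square-eq}
\pm\Re(uv)\leq\sigma^{-1}uu^*+\tfrac{\sigma}{4}v^*v.
\end{equation}
If $x,e$ are self-adjoint contractions, then $x-exe=\Re\big((1-e)x(1+e)\big)$, so
\begin{equation}\label{cutoff-eq}
\pm(x-exe)\leq\sigma+\sigma^{-1}(1-e)^2.
\end{equation}
When $e\geq0$, we may replace $(1-e)^2$ by $1-e$. In that case, $|\varphi(x-exe)|\leq2\sigma$ for every state $\varphi$ with $\varphi(1-e)\leq\sigma^2$.

Assertion (2) below is proved in \cite[Section 1.2]{L25} for the spaces considered there.

\begin{lemma}\label{unit-lemma}
Let $\bA$ be a proper space with exhaustive sequence $(h_n)$. Extend $\Lip$ to $\sa{\A^+}$ by $\Lip(a+\lambda)=\Lip(a)$.
\begin{enumerate}
\item For every $c\in\sa{\A}$, the set $cB_1(\A^+)c$ is totally bounded, and
\[
\lim_{t\to0}\ \sup_{x\in B_t(\A^+)}\|c(x-\mu(x))c\|=0.
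\]
\item The sequence $(h_n)$ is an approximate unit of $\A$.
\item The triple $\bA^+=(\A^+,\Lip,\mu)$ is a Leibniz triple.
\end{enumerate}
\end{lemma}

\begin{proof}
Total boundedness follows from $B_1(\A^+)\subseteq2B_1(\A)+[-1,1]$. Let $x_n\in B_{t_n}(\A^+)$ with $t_n\to0$, and let $\psi\in\St(\A)$ and $\sigma>0$. Choose a positive contraction $e\in\A$ with $\psi(1-e)<\sigma^2$. By (P2) and total boundedness, there is a state $\varphi$ at finite distance from $\mu$ with $\varphi(1-e)<\sigma^2$ and $|\varphi-\psi|\leq\sigma$ on $eB_1(\A^+)e$. Then
\[
|\psi(x_n)-\mu(x_n)|\leq5\sigma+t_n\mk_\Lip(\varphi,\mu).
\]
Hence $\psi(x_n-\mu(x_n))\to0$ for every $\psi\in\St(\A)$, and so $c(x_n-\mu(x_n))c\to0$ weakly in $\A$. This sequence is totally bounded, so it converges in norm. This proves (1).

For $c\in\sa{\A}$, (1) gives $\|(1-h_n)c\|^2\leq\|c(1-h_n)c\|\to0$, which proves (2).

For $x=a+\lambda$ with $a\in\dom\Lip$ and $\lambda\in\R$, put $x_n=a+\lambda h_n^2\in\A$. By (2),
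\begin{equation}\label{approx-eq}
\|x_n-h_nxh_n\|\to0\quad\text{and}\quad\Lip(x_n)\to\Lip(x).
\end{equation}
In particular $\limsup\|x_n\|\leq\|x\|$. Define $y_n$ likewise for $y=b+\lambda'$. Then $x_ny_n-\lambda\lambda'h_n^4\to xy-\lambda\lambda'$ in norm, and $\Lip(h_n^4)\to0$. Taking real and imaginary parts and using lower semicontinuity gives (3).
\end{proof}

\subsection{Capacity and tightness}

Let $\bE=(\E,\Lip,\mu)$ be a Leibniz triple. The name of the next notion is borrowed from potential theory.

\begin{definition}
The \emph{cost} of a positive $g\in\E$ is $\cost(g)=\mu(g)+\Lip(g)$. The \emph{capacity} of a bounded set $F\subseteq\sa{M_2(\E)}$ is
\[
\cp F=\inf\{\cost(g):g\in\E,\ g\geq0,\ x\leq g\text{ for all }x\in F\}.
\]
We write $x\approx_gy$ when $-g\leq x-y\leq g$.
\end{definition}

The cost is subadditive. The capacity is positively homogeneous, and is at most $\sup_{x\in F}\|x\|$. We now show that it is nearly attained by elements of controlled norm.

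\begin{lemma}\label{trunc-lemma}
Let $g\geq0$ have finite cost. Then $\Lip((1+g)^{-1})\leq\Lip(g)$. For $K\geq2$, the element $g_K=Kg(K+g)^{-1}$ satisfies $0\leq g_K\leq K$, $g_K\leq g$ and $\Lip(g_K)\leq\Lip(g)$. Every self-adjoint contraction $x\in M_2(\E)$ with $x\leq g$ satisfies $x\leq g_K+2/K$.
\end{lemma}

\begin{proof}
Put $C=1+\|g\|$ and $u=1-(1+g)/C$, so that $\|u\|\leq1-1/C$ and $(1+g)^{-1}=C^{-1}\sum_{k\geq0}u^k$. Since $\Lip(u^k)\leq k\|u\|^{k-1}\Lip(g)/C$, lower semicontinuity gives the first claim. The second follows from $g_K=K-K(1+g/K)^{-1}$. For the last, the function $\phi(s)=Ks/(K+s)$ is operator monotone on $(-K,\infty)$, and $s-\phi(s)=s^2/(K+s)\leq2/K$ on $[-1,1]$.
\end{proof}

\begin{definition}\label{tight-def}
For $\eps>0$, let $\cov(\bE,\eps)\in\N\cup\{\infty\}$ be the least number of sets, called \emph{cells}, which cover $B_1(\E)$, are contained in it, and satisfy
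\[
\cp\{a-a':a,a'\text{ lie in a common cell}\}<\eps.
\]
Let $\osc(\bE,t)=\cp\{a-\mu(a):a\in B_t(\E)\}$. A family $\mathcal{F}$ of Leibniz triples is \emph{tight} when
\[
\sup_{\bE\in\mathcal{F}}\cov(\bE,\eps)<\infty\ \text{ for all }\eps>0,\qquad\text{and}\qquad\lim_{t\to0}\ \sup_{\bE\in\mathcal{F}}\osc(\bE,t)=0.
\]
A triple $\bE$ is tight when $\{\bE\}$ is. A family of proper spaces is tight when the family of their unitizations is.
\end{definition}

The first condition is Gromov's bound on local covering numbers. The second replaces the bound on diameters of the compact theory. It prevents the base state from splitting between two parts which move apart, and is automatic for a classical space with a base point.

\begin{definition}
For $x\in\E$ and $\delta>0$, set
\[
p_\delta(x)=\sup\{\|fx\|:0\leq f\leq1,\ \cost(f)\leq\delta\},\qquad p(x)=\inf_{\delta>0}p_\delta(x).
\]
The \emph{core} of $\bE$ is $\{x\in\E:p(x)=p(x^*)=0\}$.
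\end{definition}

Each $p_\delta$ is a seminorm bounded by the norm, increasing in $\delta$, and $p_\delta(xy)\leq p_\delta(x)\|y\|$. So $\ker p$ is a closed right ideal, and the core is a hereditary C*-subalgebra of $\E$.

\begin{lemma}\label{local-lemma}
Let $c$ be a self-adjoint element of the core, and let $\sigma>0$. There is $\delta>0$ such that $cxc\leq\sigma$ for every self-adjoint contraction $x\in M_2(\E)$ with $\cp\{x\}<\delta$.
\end{lemma}

\begin{proof}
Let $x\leq g$ with $g\geq0$ and $\cost(g)<\delta$. By Lemma \ref{trunc-lemma}, $g_K/K$ is a positive contraction of cost at most $\delta$, and $cxc\leq K\|c\|p_\delta(c)+2\|c\|^2/K$. Choose $K$ large, then $\delta$ small.
\end{proof}

\begin{lemma}\label{tight-lemma}
If $\bA$ is a proper space, then $\bA^+$ is tight and its core contains $\A$.
\end{lemma}

\begin{proof}
Let $\sigma>0$ and take $e=h_n$ with $\cost(1-e)\leq\sigma^2$. By \eqref{cutoff-eq}, every self-adjoint $x$ with $\|x\|\leq2$ and $\|exe\|\leq\sigma$ is dominated by $3\sigma+2\sigma^{-1}(1-e)$, whose cost is at most $5\sigma$. Tightness now follows from Lemma \ref{unit-lemma}(1). That assertion also shows that $\|fc\|^2\leq\|cfc\|$ tends to $0$ with $\cost(f)$, uniformly over positive contractions $f$, for each $c\in\sa{\A}$.
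\end{proof}

\section{The Metric}

We compare two triples through relations between their Lipschitz balls. A relation is good when it nearly preserves capacities.

\subsection{Couplings}

\begin{definition}
Let $\bE_1,\bE_2$ be Leibniz triples, and let $\cR\subseteq B_1(\E_1)\times B_1(\E_2)$ contain $(1,1)$. Let $\cR^\sharp$ be the set of all pairs of finite sums
\[
\Big(\sum_i\alpha_i\otimes a_i,\ \sum_i\alpha_i\otimes b_i\Big),\qquad(a_i,b_i)\in\cR,\quad\alpha_i\in\sa{M_2(\CC)},\quad\sum_i\|\alpha_i\|\leq1.
\]
For $F\subseteq\cR^\sharp$, let $F_1,F_2$ be its two projections. The \emph{distortion} of $\cR$ is
\[
\dis\cR=\max\Big\{\sup_{(a,b)\in\cR}|\mu(a)-\mu(b)|,\ \sup_{F\subseteq\cR^\sharp}|\cp F_1-\cp F_2|\Big\}.
\]
\end{definition}

\begin{definition}\label{dist-def}
For $s\in[0,1]$, such a relation $\cR$ is an \emph{$s$-coupling} when, for every $t\in(0,1]$ with $t\geq s$, each element of $B_t(\E_1)$ is related to an element of $B_t(\E_2)$, called a \emph{partner}, and conversely. We let $\dist_s(\bE_1,\bE_2)$ be the infimum of the distortions of $s$-couplings, and we set $\dist=\dist_0$. For proper spaces, we set $\dist(\bA,\bB)=\dist(\bA^+,\bB^+)$.
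\end{definition}

The absolutely convex hull of an $s$-coupling is an $s$-coupling with the same distortion. So couplings may be taken absolutely convex.

\begin{theorem}\label{triangle-thm}
Each $\dist_s$ is a pseudo-metric on Leibniz triples, and $\dist$ vanishes between isometric proper spaces.
\end{theorem}

\begin{proof}
The full product of the balls is a coupling, so $\dist_s\leq2$. Symmetry is clear, and the graph of an isometry gives a coupling of distortion zero. The composite of two $s$-couplings $\cR$ and $\cR'$ is an $s$-coupling $\cR''$. Let $F\subseteq(\cR'')^\sharp$. Write each member of $F$ as a sum as above, and choose a middle element for each term. This produces $G\subseteq\cR^\sharp$ and $H\subseteq(\cR')^\sharp$ with $G_1=F_1$, $G_2=H_1$ and $H_2=F_2$. Hence $\dis\cR''\leq\dis\cR+\dis\cR'$.
\end{proof}

\subsection{Two estimates}

It is enough to find partners up to an error of small cost, and only for $t$ bounded away from zero.

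\begin{lemma}\label{perturb-lemma}
Let $\cR\subseteq B_1(\E_1)\times B_1(\E_2)$ contain $(1,1)$, and let $g_j\in\E_j$ be positive. Suppose that for all $t\in(0,1]$ with $t\geq s$, and all $a\in B_t(\E_1)$, there is $(a',b')\in\cR$ with $a\approx_{g_1}a'$ and $b'\in B_t(\E_2)$. Suppose the same with the two triples exchanged. Then
\[
\dist_s(\bE_1,\bE_2)\leq\dis\cR+\cost(g_1)+\cost(g_2).
\]
\end{lemma}

\begin{proof}
The pairs $(a,b)\in B_1(\E_1)\times B_1(\E_2)$ with $a\approx_{g_1}a'$ and $b\approx_{g_2}b'$ for some $(a',b')\in\cR$ form an $s$-coupling. By diagonalizing $\alpha$, we see that $a\approx_ga'$ implies $\alpha\otimes a\approx_{\|\alpha\|g}\alpha\otimes a'$. So replacing each pair $(a,b)$ by $(a',b')$ changes capacities in $\E_j$ by at most $\cost(g_j)$. It changes the values of the state by at most $\mu(g_j)$.
\end{proof}

\begin{lemma}\label{scale-lemma}
If $s\in(0,1]$ and $\dist_s(\bE_1,\bE_2)<\eta$, then:
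\begin{enumerate}
\item $\cov(\bE_2,\eps+2\eta)\leq\cov(\bE_1,\eps)$ for all $\eps>0$;
\item $\osc(\bE_2,s)\leq\osc(\bE_1,s)+3\eta$;
\item $\dist(\bE_1,\bE_2)\leq4\eta+2\osc(\bE_1,s)$.
\end{enumerate}
In particular, a $\dist$-limit of tight triples is tight, and a $\dist$-totally bounded family of tight triples is tight.
\end{lemma}

\begin{proof}
Let $\cR$ be an absolutely convex $s$-coupling with $\dis\cR<\eta$. Choose a partner $a_b$ for each $b\in B_1(\E_2)$, and sort the elements $b$ by the cell of $a_b$. The pairs $\frac12(a_b-a_{b'},b-b')$ lie in $\cR$, which gives (1). For (2), use the pairs $\frac12(a-\mu(a),b-\mu(a))$, where $a\in B_s(\E_1)$ is a partner of $b\in B_s(\E_2)$, and recall that $|\mu(a)-\mu(b)|<\eta$.

For (3), apply Lemma \ref{perturb-lemma} with $0$ in place of $s$, and with $g_j$ nearly attaining $\osc(\bE_j,s)$. If $t<s$ and $a\in B_t(\E_j)$, then $a\approx_{g_j}\mu(a)$, and $(\mu(a),\mu(a))\in\cR$. So $\dist\leq\eta+\osc(\bE_1,s)+\osc(\bE_2,s)$, and we use (2). The last sentence follows from (1), (2) and $\dist_s\leq\dist$.
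\end{proof}

\section{The Coincidence Property}

As with the target sets of \cite{Ldual,L25}, the isometry is obtained as a limit of partners. Here the limit first exists only in the second dual, and we use the order to bring it back into the algebra.

\begin{theorem}\label{zero-thm}
Two proper spaces $\bA$ and $\bB$ are isometric if, and only if, $\dist(\bA,\bB)=0$. Hence $\dist$ is a metric on $\mathscr{P}$.
\end{theorem}

\begin{proof}
Let $\cR_n$ be absolutely convex $0$-couplings between $\bA^+$ and $\bB^+$ with $\dis\cR_n\to0$. Fix a free ultrafilter $\cU$ on $\N$. Map $\A^+$ and $\B^+$ unitally into $\A^{**}$ and $\B^{**}$. Let $\Gamma\subseteq\A^{**}\times\B^{**}$ be the set of real multiples of the weak* limits $\lim_\cU(a_n,b_n)$, where $(a_n,b_n)\in\cR_n$. It is a real vector space containing $(1,1)$, and $\mu(a)=\mu(b)$ for $(a,b)\in\Gamma$.

\medskip\noindent\emph{Step 1: if $(x,y)\in\sa{M_2(\CC)}\otimes\Gamma$, then $x\leq0$ if, and only if, $y\leq0$.}

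After scaling, $(x,y)=\lim_\cU(x_n,y_n)$ with $(x_n,y_n)\in\cR_n^\sharp$. Assume $x\leq0$. Let $\sigma>0$, and take a positive contraction $e\in\A$ with $\cost(1-e)\leq\sigma^2$. By Lemma \ref{unit-lemma}(1), $ex_ne\to exe$ in norm along $\cU$. By \eqref{cutoff-eq},
\[
x_n\leq\|ex_ne-exe\|+\sigma+\sigma^{-1}(1-e).
\]
So $\lim_\cU\cp\{x_n\}=0$, and therefore $\lim_\cU\cp\{y_n\}=0$. Lemmas \ref{local-lemma} and \ref{tight-lemma} give $cyc\leq0$ for all $c\in\sa{\B}$, whence $y\leq0$. The converse is symmetric.

In particular, $\Gamma$ is the graph of a linear isometry $\Theta$. Its domain contains $\dom\Lip_\A$ and its range contains $\dom\Lip_\B$.

\medskip\noindent\emph{Step 2: $\Theta$ maps $B_t(\A)$ into $B_t(\B)$.}

Let $a\in B_t(\A)$. Choose partners $b_n\in B_t(\B^+)$, so that $b=\Theta(a)=\lim_\cU b_n$. Let $(h_j)$ be an exhaustive sequence of $\bB$. By Lemma \ref{unit-lemma}(1), $h_jbh_j\in\B$ for every $j$.

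Let $\sigma>0$, and choose $\delta\in(0,1)$ with $p_\delta(a)\leq\sigma$. Take a positive contraction $k\in\B$ with $\cost(1-k)\leq\delta/4$. Then $2k-1\in B_{\delta/2}(\B^+)$ has an $\cR_n$-partner in $B_{\delta/2}(\A^+)$, which we write as $2k_n-1$. We have $0\leq k_n\leq1$ and $(k_n,k)\in\cR_n$, and $\cost(1-k_n)\leq\delta$ for large $n$. For such $n$, $\|a-k_nak_n\|\leq2\sigma$, so $\pm a\leq k_n+2\sigma$. Step 1 gives $\pm b\leq m$, where $m=k+2\sigma$. Thus $b=m^{1/2}zm^{1/2}$ with $\|z\|\leq1$, and
\[
\limsup_j\|(1-h_j)b\|^2\leq\|m\|\limsup_j\|(1-h_j)m(1-h_j)\|\leq(1+2\sigma)2\sigma.
\]
As $\sigma$ is arbitrary, $h_jbh_j\to b$ in norm, and $b\in\B$.

Write $b_n=b_n'+\lambda_n$ with $b_n'\in\B$. The elements $b_n'+\lambda_nh_n$ of $\B$ converge weakly to $b$ along $\cU$, and have seminorm at most $t+\Lip(h_n)$. The sublevel sets of $\Lip$ are closed and convex, hence weakly closed. So $\Lip(b)\leq t$.

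\medskip\noindent\emph{Step 3: $\Theta$ is multiplicative.}

By Step 2, scaling and symmetry, $\Theta$ is a bijection from $\dom\Lip_\A$ onto $\dom\Lip_\B$ which preserves $\Lip$. Extend it by continuity and linearity to a bounded *-preserving bijection from $\A$ onto $\B$. For $z=a+ia'$ with $a,a',u$ self-adjoint,
\begin{equation}\label{matrix-eq}
\begin{pmatrix}1&z\\z^*&u\end{pmatrix}
=\begin{pmatrix}1&0\\0&0\end{pmatrix}\otimes1+\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes a+\begin{pmatrix}0&i\\-i&0\end{pmatrix}\otimes a'+\begin{pmatrix}0&0\\0&1\end{pmatrix}\otimes u,
\end{equation}
and this matrix is positive exactly when $u\geq z^*z$. By Step 1, for $a,a',u\in\dom\Lip_\A$,
\[
u\geq z^*z\iff\Theta(u)\geq\Theta(z)^*\Theta(z).
\]
Taking $u=z^*z$, and then $u=\Theta^{-1}(\Theta(z)^*\Theta(z))$, gives $\Theta(z^*z)=\Theta(z)^*\Theta(z)$. By polarization and density, $\Theta$ is a *-isomorphism. The other implication is in Theorem \ref{triangle-thm}.
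\end{proof}

\begin{remark}
Topographies can be recorded if desired. Require of a coupling that elements of $B_t(\M_\A^+)$ and of $B_t(\M_\B^+)$ have partners in each other. This property is stable under composition, so it defines another pseudo-metric. When it vanishes, we may take $b_n\in\M_\B^+$ and $h_n\in\M_\B$ in Step 2 for $a\in\M_\A$. Then $\Theta$ maps $\M_\A\cap\dom\Lip_\A$ onto $\M_\B\cap\dom\Lip_\B$. We do not use this variant.
\end{remark}

\section{Completeness and Compactness}

Limits are found in two stages. A tight sequence converges along an ultrafilter to a tight Leibniz triple, which may have a large part at infinity. Passing to the core removes that part. We begin with this second stage.

\subsection{The core of a tight triple}

\begin{theorem}\label{core-thm}
Let $\bE$ be a tight Leibniz triple with core $\A$. With the restrictions of $\Lip$ and $\mu$, the algebra $\A$ is a proper space $\bA$, and $\dist(\bA^+,\bE)=0$.
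\end{theorem}

\begin{proof}
\emph{Step 1: for each $\sigma\in(0,1)$ there is a positive contraction $e\in\E$ with $\cost(1-e)\leq\sigma$ and $p(e)<\sigma$.}

Cover $B_1(\E)$ by $m$ cells, such that differences within a cell are dominated by one $g\geq0$ with $\cost(g)\leq\sigma^3/2$. Let $\delta=\sigma^3/(2m)$, and let $Z\subseteq B_1(\E)$ be the set of positive contractions of cost at most $\delta$. Choose an element $f_j\in Z$ in each cell which meets $Z$, and put $G=g+\sum_jf_j$. Then $\cost(G)\leq\sigma^3$, and $f\leq G$ for all $f\in Z$.

Let $e=(1+\sigma^{-2}G)^{-1}$. Since $1-e\leq\sigma^{-2}G$, Lemma \ref{trunc-lemma} gives $\cost(1-e)\leq\sigma$. For $f\in Z$ we have $\|fe\|^2\leq\|eGe\|\leq\sigma^2/4$, so $p(e)\leq\sigma/2$.

\medskip\noindent\emph{Step 2: for each $\sigma\in(0,1)$ there are a linear contraction $P_\sigma:\sa{\E}\to\sa{\A}$ and $g_\sigma\geq0$ with $\cost(g_\sigma)\leq3\sigma$ such that, whenever $\|x\|\leq1$,}
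\begin{equation}\label{P-eq}
P_\sigma x\approx_{g_\sigma}x\quad\text{and}\quad\Lip(P_\sigma x)\leq\Lip(x)+\sigma.
\end{equation}

Let $\sigma_k=2^{-k}\sigma$ and $\delta_0=1$. By Step 1, we choose recursively, for $k\geq1$, positive contractions $e_k$ and numbers $\delta_k\in(0,\delta_{k-1}]$ with
\[
\cost(1-e_k)\leq\min\{\delta_{k-1},\sigma_k^2\}\quad\text{and}\quad p_{\delta_k}(e_k)\leq2^{-k}.
\]
For a self-adjoint contraction $x$, define contractions $x_0=x$ and $x_k=\Re(e_kx_{k-1})$. Then
\[
p_{\delta_k}(x_k)\leq\tfrac12\big(2^{-k}+p_{\delta_{k-1}}(x_{k-1})\big),
\]
so $p_{\delta_k}(x_k)\leq(k+1)2^{-k}$ by induction. Since $x_k-x_{k+1}=\Re((1-e_{k+1})x_k)$, we get $\|x_k-x_{k+1}\|\leq(k+1)2^{-k}$. So $(x_k)$ converges, uniformly in $x$, to a self-adjoint element $P_\sigma x$ with $p(P_\sigma x)=0$. It depends linearly on $x$. The Leibniz inequality gives $\Lip(x_k)\leq\Lip(x_{k-1})+\sigma_k^2$, and the bound on $\Lip(P_\sigma x)$ follows.

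By \eqref{square-eq}, $\pm(x_{k-1}-x_k)\leq\sigma_k+\sigma_k^{-1}(1-e_k)$, an element of cost at most $2\sigma_k$. Choose $k_0$, independent of $x$, with $\|x_{k_0}-P_\sigma x\|\leq\sigma$. Then $g_\sigma=\sigma+\sum_{k=1}^{k_0}\big(\sigma_k+\sigma_k^{-1}(1-e_k)\big)$ works.

\medskip\noindent\emph{Step 3: $\bA$ is a proper space.}

By \eqref{P-eq}, the positive contractions $h_n=(P_{1/n}1)^2\in\A$, $n\geq2$, satisfy $\cost(1-h_n)\to0$. So $\mu$ restricts to a state and (P3) holds. By the definition of the core, $(h_n)$ is an approximate unit of $\A$. As $\A$ is hereditary, the elements $h_nxh_n$ with $x\in B_1(\E)$ lie in $\A\cap\dom\Lip$, and they span a dense subspace of $\A$.

Let $c\in\sa{\A}$. Lemma \ref{local-lemma}, applied to the elements $\pm\frac12(a-a')$ and $\pm\frac12(a-\mu(a))$ from Definition \ref{tight-def}, shows that $cB_1(\E)c$ is totally bounded and that $\sup_{y\in B_t(\E)}\|c(y-\mu(y))c\|\to0$ as $t\to0$. This proves (P1) and the separability of $\A$. Let $\psi\in\St(\A)$, extended to a state of $\E$. Taking $c=h_n$ and using \eqref{cutoff-eq}, we also get
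\begin{equation}\label{psi-eq}
\lim_{t\to0}\ \sup_{y\in B_t(\E)}|\psi(y)-\mu(y)|=0.
\end{equation}

We turn to (P2). The set $S$ of states of $\A$ at finite distance from $\mu$ is convex. By Hahn-Banach separation, it suffices to show that $\psi(a)\leq\gamma\coloneqq\sup_{\varphi\in S}\varphi(a)$ for each self-adjoint contraction $a\in\A$. Put $x=(1+a)/2$. For $R\geq1$, the formula
\[
q_R(y)=\inf\{\mu(f)+R\Lip(f):f\in\sa{\E},\ f\geq y\}
\]
defines a sublinear functional on $\sa{\E}$ with $\mu(y)\leq q_R(y)\leq\max\Sp(y)$. Take a linear $\varphi\leq q_R$ with $\varphi(x)=q_R(x)$. Then $\varphi$ is a state and $|\varphi-\mu|\leq R\Lip$. In particular $\varphi(h_n)\to1$, so $\varphi$ restricts to an element of $S$. Hence $q_R(x)\leq(1+\gamma)/2$.

Choose $f_R\geq x\geq0$ with $\mu(f_R)+R\Lip(f_R)\leq(1+\gamma)/2+1/R$. Then $\Lip(f_R)\to0$ as $R\to\infty$. For fixed $K\geq2$, Lemma \ref{trunc-lemma} and \eqref{psi-eq} give
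\[
\psi(x)\leq\limsup_{R\to\infty}\psi((f_R)_K)+\frac2K=\limsup_{R\to\infty}\mu((f_R)_K)+\frac2K\leq\frac{1+\gamma}{2}+\frac2K.
\]
Letting $K\to\infty$ yields $\psi(a)\leq\gamma$.

\medskip\noindent\emph{Step 4: $\dist(\bA^+,\bE)=0$.}

Let $\iota:\A^+\to\E$ be the unital extension of the inclusion. It preserves $\Lip$ and $\mu$. We claim that $\cR=\{(x,\iota x):x\in B_1(\A^+)\}$ has distortion zero. Let $F$ be a set of self-adjoint contractions in $M_2(\A^+)$, which we may assume contains $0$. Clearly $\cp\iota F\leq\cp F$.

Conversely, let $g\geq0$ have finite cost and dominate $\iota F$, and let $\eta>0$. Take $e=h_n$ with $\cost(1-e)\leq\eta^2$. By \eqref{P-eq} and Lemma \ref{local-lemma}, for small $\sigma$ the element $G=P_\sigma g\in\A$ satisfies $\|e(G-g)e\|\leq\eta$ and $\mu(G)+\Lip(G)\leq\cost(g)+\eta$. For $x\in F$, the element $e(x-G)e=e(\iota x-G)e$ of $M_2(\A)$ has positive part of norm at most $\eta$. By \eqref{cutoff-eq},
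\[
x\leq G+\eta+(1+\|g\|)\big(\eta+\eta^{-1}(1-e)\big)\quad\text{in }M_2(\A^+).
\]
The right side is positive, since $0\in F$, and has cost at most $\cost(g)+(4+2\|g\|)\eta$. This proves the claim.

Let $0<s\leq t\leq1$ and $b\in B_t(\E)$. Then $x=(1+\sigma/s)^{-1}P_\sigma b$ lies in $B_t(\A^+)$, and $b\approx_{g_\sigma+\sigma/s}\iota x$. Letting $\sigma\to0$ in Lemma \ref{perturb-lemma} gives $\dist_s(\bA^+,\bE)=0$ for all $s>0$. We conclude by Lemma \ref{scale-lemma}(3).
\end{proof}

\subsection{The compactness theorem}

Up to a small error, a tight triple is described by finitely many numbers. Fix $s,\eps\in(0,1]$ and $m\in\N$. Let $t_k=(1+\eps)^{-k}$, let $k_0$ be the least $k\geq0$ with $t_k\leq s$, and let $I=\{0,\dots,k_0\}\times\{0,\dots,m\}$. Fix a finite $\eps$-net $\Omega$ in the unit ball of $\sa{M_2(\CC)}^I$ for the norm $\sum_i\|\alpha_i\|$.

\begin{definition}
An \emph{$(s,\eps,m)$-frame} of $\bE$ is a family $z_{k,j}\in B_{t_k}(\E)$, indexed by $I$, with $z_{k,0}=1$, together with a positive $g$ of cost at most $2\eps$, such that each $a\in B_{t_k}(\E)$ satisfies $a\approx_gz_{k,j}$ for some $j$. Its \emph{profile} is the finite list of the numbers
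\[
\mu(z_i)\quad(i\in I),\qquad\cp\Big\{\sum_{i\in I}\alpha_i\otimes z_i:\alpha\in W\Big\}\quad(W\subseteq\Omega).
\]
\end{definition}

\begin{lemma}\label{frame-lemma}
If $\cov(\bE,\eps)\leq m$, then $\bE$ has an $(s,\eps,m)$-frame with $\|g\|\leq9/\eps$. If $\bE$ and $\bE'$ have $(s,\eps,m)$-frames with profiles $\Sigma$ and $\Sigma'$, then $\dist_s(\bE,\bE')\leq\|\Sigma-\Sigma'\|_\infty+8\eps$.
\end{lemma}

\begin{proof}
For $j\geq1$, choose $z_{k,j}$ in the intersection of $B_{t_k}(\E)$ with the $j$-th cell, or let it be $0$ if there is no such element. Lemma \ref{trunc-lemma}, applied with $K=4/\eps$ to half the differences within cells, provides $g$.

Given two frames, let $\cR=\{(z_i,z_i'):i\in I\}$. Every set of coefficients is within Hausdorff distance $\eps$ of a subset of $\Omega$, so $\dis\cR\leq\|\Sigma-\Sigma'\|_\infty+2\eps$. For $t\in[s,1]$, choose $k$ with $t/(1+\eps)\leq t_k\leq t$. If $a\in B_t(\E)$, then $a/(1+\eps)\in B_{t_k}(\E)$. So $a\approx_{g+\eps}z_{k,j}$ for some $j$, and $z'_{k,j}\in B_t(\E')$. Lemma \ref{perturb-lemma} applies.
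\end{proof}

\begin{theorem}\label{polish-thm}
The metric space $(\mathscr{P},\dist)$ is complete and separable. A subset is relatively compact if, and only if, it is tight.
\end{theorem}

\begin{proof}
Let $\bE_n=\bA_n^+$ be a tight sequence, and let $\cU$ be a free ultrafilter. We use the construction of \cite{GI}. On the C*-algebraic ultraproduct of the $\E_n$, let $\mu$ be the limit state. For self-adjoint $x$, let $\Lip(x)$ be the infimum of $\lim_\cU\Lip(x_n)$ over the self-adjoint representatives $(x_n)$ of $x$.

Suppose that $x^k\to x$ in norm and $\Lip(x^k)\leq l$. Choose representatives with $\lim_\cU\Lip(x_n^k)<l+1/k$. For $\cU$-almost all $n$ there is a largest $k=k(n)\leq n$ such that $\Lip(x_n^k)<l+1/k$ and $\|x_n^k-x_n\|<\|x^k-x\|+1/k$. Moreover $k(n)\to\infty$ along $\cU$. So $(x_n^{k(n)})$ represents $x$, with limit seminorm at most $l$. Thus $\Lip$ is lower semicontinuous and, taking $x^k=x$, the infimum is attained.

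The Leibniz inequality passes to the limit. So the closed span $\E$ of $\{\Lip<\infty\}$ is a C*-algebra, and $\bE=(\E,\Lip,\mu)$ is a Leibniz triple. By rescaling representatives, we see that $B_t(\E)$ consists of the classes of the sequences with $x_n\in B_t(\E_n)$.

Let $F$ be a finite set of self-adjoint contractions in $M_2(\E)$. Represent each by self-adjoint contractions, and let $F^n$ be the set of $n$-th terms. Then
\begin{equation}\label{cap-eq}
\cp F=\lim_\cU\cp F^n.
\end{equation}
Indeed, by Lemma \ref{trunc-lemma}, the numbers $\cp F^n$ are attained within any given error by a bounded sequence. Its class dominates $F$, which proves $\leq$. Conversely, let $g\geq0$ dominate $F$, and choose a representative $(g_n)$ attaining $\Lip(g)$. For $\sigma>0$, the element $g_n+\sigma$ is positive and dominates $F^n$ for $\cU$-almost all $n$. This proves $\geq$.

Fix $s$ and $\eps$, and let $m=\sup_n\cov(\bE_n,\eps)$. Choose frames of the $\bE_n$ as in Lemma \ref{frame-lemma}. Their classes form a frame of $\bE$, since along $\cU$ a choice among finitely many indices $j$ is constant. By \eqref{cap-eq}, the profiles converge. Hence $\lim_\cU\dist_s(\bE_n,\bE)\leq8\eps$, for all $s$ and $\eps$. Lemma \ref{scale-lemma} and tightness now show that $\lim_\cU\dist(\bE_n,\bE)=0$ and that $\bE$ is tight. By Theorem \ref{core-thm}, a subsequence of $(\bA_n)$ converges in $\mathscr{P}$ to the core of $\bE$.

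So tight sets are relatively compact. Totally bounded sets are tight by Lemmas \ref{tight-lemma} and \ref{scale-lemma}. This gives the converse, and it gives completeness because Cauchy sequences are totally bounded.

Finally, fix $\eps\in(0,1]$. For each $\bA\in\mathscr{P}$ there are a rational $s$ with $\osc(\bA^+,s)\leq\eps$, and an $(s,\eps,m)$-frame for some $m$. Two spaces with the same $(s,m)$ whose profiles differ by less than $\eps$ are at distance at most $38\eps$, by Lemmas \ref{frame-lemma} and \ref{scale-lemma}(3). So $\mathscr{P}$ is a countable union of sets of diameter at most $38\eps$, and it is separable.
\end{proof}

\section{The Metametric, the Quantum Compact Case and the Classical Case}

We now compare $\dist$ with the three existing notions of convergence.

\subsection{The Metametric}

The following definition extracts what we need from the tunnels of both the metametric and the propinquity.

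\begin{definition}
Let $\eps\in(0,1]$ and $\kappa\geq1$. An \emph{$(\eps,\kappa)$-link} between Leibniz triples $\bE_1,\bE_2$ consists of a unital C*-algebra $\D$, unital *-morphisms $\pi_j:\D\to\E_j$, a seminorm $\TT$ on a real subspace $V\ni1$ of $\sa{\D}$ with $\TT(1)=0$, and $e\in V$. Writing $\|d\|_\TT=\max\{\|d\|,\TT(d)\}$, we require for $d,d'\in V$ and $j=1,2$ that:
\begin{enumerate}
\item[(a)] $\Re(dd')$ and $\Im(dd')$ lie in $V$, with $\|\cdot\|_\TT$-norm at most $\kappa\|d\|_\TT\|d'\|_\TT$;
\item[(b)] $\Lip(\pi_jd)\leq\TT(d)$ and $|\mu(\pi_1d)-\mu(\pi_2d)|\leq\eps\|d\|_\TT$;
\item[(c)] $\|e\|\leq1$, $\TT(e)\leq\eps$ and $\mu(\pi_je)\geq1-\eps$;
\item[(d)] $\|ede\|\leq\|\pi_jd\|+\eps\|d\|_\TT$;
\item[(e)] for each $a\in B_1(\E_j)$ there is $\hat a\in V$ with $\pi_j\hat a=\pi_j(e)a\pi_j(e)$, $\|\hat a\|\leq1+\eps$ and $\TT(\hat a)\leq\Lip(a)+\eps$.
\end{enumerate}
\end{definition}

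\begin{lemma}\label{link-lemma}
Let $\bE$ be tight. If there are $(\eps_n,\kappa)$-links between $\bE_n$ and $\bE$, with $\kappa$ fixed and $\eps_n\to0$, then $\dist(\bE_n,\bE)\to0$.
\end{lemma}

\begin{proof}
Consider an $(\eps,\kappa)$-link between any two triples $\bE_1,\bE_2$. Put
\[
\cR=\{(\pi_1d,\pi_2d):\|d\|_\TT\leq1\},\qquad w=\eps^{1/2}+\eps^{-1/2}(1-e)^2.
\]
By \eqref{cutoff-eq}, $x\approx_wexe$ for self-adjoint contractions $x$. By (b) and (c), $\cost(\pi_jw)\leq7\eps^{1/2}$.

We first bound $\dis\cR$. A subset of $\cR^\sharp$ is the image under $(\pi_1,\pi_2)$ of a set $X$ of sums $\sum\alpha_i\otimes d_i$ with $\|d_i\|_\TT\leq1$ and $\sum\|\alpha_i\|\leq1$. We may assume $0\in X$. Fix $\sigma\in(0,1)$. By Lemma \ref{trunc-lemma}, there are $K\geq2$, depending only on $\sigma$, and $g\in\E_1$ dominating $\pi_1X$, with $0\leq g\leq K$ and $\cost(g)\leq\cp\pi_1X+\sigma\leq2$. Applying (e) to $g/K$ gives $G\in V$ with
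\[
\pi_1G=\pi_1(e)g\pi_1(e),\qquad\|G\|_\TT\leq2K,\qquad\TT(G)\leq\Lip(g)+K\eps.
\]
By (b), $\mu(\pi_2G)\leq\mu(g)+7K\eps^{1/2}+2K\eps$.

Let $x\in X$ and $y=G-exe$. Then $\|y\|\leq3K$ and $\pi_1y\geq0$. Fix a real polynomial $Q$ with $|Q(u)^2-u|\leq\sigma$ on $[0,3K]$, and let $z=y-Q(y)^2$, so that $\|\pi_1z\|\leq\sigma$. Write $z=\sum_{k=0}^3\tau_k\otimes z_k$, where $\tau_0=1$ and $\tau_1,\tau_2,\tau_3$ are the Pauli matrices. Then $\|\pi_1z_k\|\leq\sigma$. By (a), $z_k\in V$ and $\|z_k\|_\TT\leq C$, where $C$ depends only on $\sigma$ and $\kappa$. By (d), $eye\geq eze\geq-4\sigma-4C\eps$. Since $G-x=y+(exe-x)$, we obtain
\[
x\leq G+4\sigma+4C\eps+4Kw\qquad(x\in X).
\]
The right side is positive because $0\in X$. Applying $\pi_2$ gives $\cp\pi_2X\leq\cp\pi_1X+5\sigma+C'\eps^{1/2}$, where $C'$ depends only on $\sigma$ and $\kappa$. By symmetry and (b), $\dis\cR\to0$ as $\eps\to0$, uniformly over links with a given $\kappa$.

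Now let $0<s\leq t\leq1$ and $a\in B_t(\E_j)$. The element $d=(1+\eps/s)^{-1}\hat a$ satisfies $\|d\|\leq1$, $\TT(d)\leq t$ and $a\approx_{\pi_jw+\eps/s}\pi_jd$. By Lemma \ref{perturb-lemma}, $\dist_s(\bE_1,\bE_2)\leq\dis\cR+14\eps^{1/2}+2\eps/s$. For the given sequence, we therefore have $\dist_s(\bE_n,\bE)\to0$ for each $s>0$. Lemma \ref{scale-lemma}(3) concludes the proof.
\end{proof}

We recall what we use from \cite[Sections 2 and 4]{L25}. The number $\eth_r(\bA_1,\bA_2)$ is the infimum of the extents of $r$-tunnels. An $r$-tunnel of extent less than $\chi$ provides *-epimorphisms $\pi_j:\D\to\A_j$, a proper space $(\D,\TT,\mu\circ\pi_1)$, and $e\in\dom\TT$. The seminorm $\TT$ extends to a *-subalgebra on which $\TT(dd')\leq\|d\|\TT(d')+\TT(d)\|d'\|$. Writing $\|d\|_{\TT,r}=\max\{\|d\|/r,\TT(d)\}$, the following hold for $j=1,2$.
\begin{itemize}
\item We have $\Lip\circ\pi_j\leq\TT$. Each $a\in\dom\Lip_{\A_j}$ has, for each $l>\|a\|_{\Lip,r}$, a self-adjoint lift $d$ with $\|d\|_{\TT,r}\leq l$.
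\item The numbers $2r\TT(e)$, $|1-\mu(\pi_je)|$ and $\mk_\TT(\mu\circ\pi_1,\mu\circ\pi_2)$ are at most $\chi$.
\item For each $\varphi\in\St(\D)$ there is a positive functional $\psi$ on $\A_j$, of norm at most $1$, with $|\varphi(ede)-\psi(\pi_jd)|\leq\chi\|d\|_{\TT,r}$ for all $d\in\dom\TT$.
\end{itemize}
Convergence for $\Eth$ implies convergence for every $\eth_r$. It also implies convergence of the $\mk$-diameters of the state spaces in $[0,\infty]$.

\begin{theorem}\label{meta-thm}
Let $\bA_n$ and $\bA$ be pointed proper quantum metric spaces in the sense of \cite{L25}, with any topographies. If $\eth_r(\bA_n,\bA)\to0$ for every $r\geq1$, and in particular if $\Eth(\bA_n,\bA)\to0$, then $\dist(\bA_n,\bA)\to0$.
\end{theorem}

\begin{proof}
Consider an $r$-tunnel as above, with $\eps=5\chi+3/r\leq1$, and extend each $\pi_j$ to a unital map $\D^+\to\A_j^+$. The third item gives
\begin{equation}\label{tunnel-eq}
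\|exe\|\leq\|\pi_jx\|+\chi\|x\|_{\TT,r}
\end{equation}
for $x\in\dom\TT$. Applying this to the elements $x_n$ of \eqref{approx-eq} and passing to the limit extends it to $x\in\dom\TT+\R1$. For $x=1$ we find $\|e\|^2\leq1+\chi$. We replace $e$ by $e/\sqrt{1+\chi}$, which preserves \eqref{tunnel-eq}. Conditions (a) to (d) now hold on $\D^+$, with $\kappa=2$.

For (e), let $a=a_0+\lambda\in B_1(\A_j^+)$ and $l=\Lip(a)+3/r\leq4$. Since $\|a_0\|\leq2$, there is a lift $d_0$ of $a_0$ with $\|d_0\|_{\TT,r}\leq l$. Put $\hat a=e(d_0+\lambda)e$. Then $\|\hat a\|\leq1+5\chi$ by \eqref{tunnel-eq}, and
\[
\TT(\hat a)\leq l+2\TT(e)(rl+1)\leq l+5\chi=\Lip(a)+\eps.
\]
So we have an $(\eps,2)$-link. Choose $r_n\to\infty$ so slowly that $\eth_{r_n}(\bA_n,\bA)\to0$, and apply Lemma \ref{link-lemma}.
\end{proof}

\subsection{The Quantum Compact Case}

A \emph{quantum compact metric space} is here a unital C*-algebra $\A$ with a Leibniz seminorm whose kernel is $\R1$, such that $\mk_\Lip$ induces the weak* topology on $\St(\A)$. By Rieffel's criterion \cite{R98}, the last condition holds exactly when $\St(\A)$ has finite diameter and $B_1(\A)$ is totally bounded. The space is \emph{pointed} when a state $\mu$ is chosen, and it is then a proper space $\bA$. If its diameter is at most $R\geq1$, then
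\begin{equation}\label{diam-eq}
\|a-\mu(a)\|\leq R\Lip(a)\quad(a\in\sa{\A}),\qquad\|g\|\leq R\cost(g)\quad(g\geq0).
\end{equation}
So $\bA$ is also a tight Leibniz triple whose core is $\A$. By Theorem \ref{core-thm}, $\dist(\bA^+,\bA)=0$, and we need not adjoin a unit.

A \emph{$(C,D)$-tunnel} between two such spaces, where $C\geq1$ and $D\geq0$, consists of a pair $(\D,\TT)$ and two *-epimorphisms $\pi_j:\D\to\A_j$ for which $\Lip_{\A_j}$ is the quotient of $\TT$. The pair $(\D,\TT)$ is a quantum compact metric space, except that the Leibniz bound is relaxed to $C(\|d\|\TT(d')+\TT(d)\|d'\|)+D\TT(d)\TT(d')$. The \emph{extent} is the larger of the two Hausdorff distances, for $\mk_\TT$, between $\St(\D)$ and $\St(\A_j)\circ\pi_j$. The dual propinquity is the infimum of the extents of $(1,0)$-tunnels; it is a complete metric up to isometry \cite{Ldual,Ltri}. The pointed propinquity $\prop{C,D}$ of \cite[Section 5.1]{L25} is the infimum, over $(C,D)$-tunnels, of the maximum of the extent and $\mk_\TT(\mu\circ\pi_1,\mu\circ\pi_2)$.

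A coupling is only approximately multiplicative, so the seminorm it defines is only approximately Leibniz. We repair this by adding a multiple of the distance to the scalars. That distance is a Leibniz seminorm \cite{R11}. On self-adjoint elements it satisfies the inequality with room to spare, and this absorbs the error.

\begin{theorem}\label{holder-thm}
Let $\bA,\bB$ be pointed quantum compact metric spaces of diameter at most $R\geq1$. If $\dist(\bA,\bB)<1/(4000R)$, then
\[
\prop{1,0}(\bA,\bB)\leq30R^{4/3}\dist(\bA,\bB)^{1/3}.
\]
\end{theorem}

\begin{proof}
Let $\dist(\bA,\bB)<\gamma<1/(4000R)$ and $\eta=2R\gamma$. Let $\cR\subseteq\sa{\A\oplus\B}$ be an absolutely convex $0$-coupling with $\dis\cR<\gamma$. If $(x,y)\in\cR^\sharp$ and $\lambda=\max\Sp(x)$, then $\frac12(x-\lambda,y-\lambda)\in\cR^\sharp$, and its first entry has capacity zero. By \eqref{diam-eq} and symmetry,
\begin{equation}\label{spec-eq}
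|\max\Sp(x)-\max\Sp(y)|\leq\eta\qquad((x,y)\in\cR^\sharp).
\end{equation}
The same holds for the minima. On $\sa{\A\oplus\B}$, let $S$ be the distance to $\R(1,1)$, and define the seminorm
\[
\Delta(a,b)=\inf\{\|a-a'\|+\|b-b'\|+\eta u:u\geq0,\ (a',b')\in u\cR+\R(1,1)\}.
\]
Then $\Delta\leq2S$, and $\Delta\leq\eta$ on $\cR$. By \eqref{spec-eq} and $\gamma\leq\eta$,
\begin{equation}\label{Delta-eq}
\max\big\{|\max\Sp(a)-\max\Sp(b)|,\ \big|\|a\|-\|b\|\big|,\ |\mu(a)-\mu(b)|\big\}\leq\Delta(a,b).
\end{equation}
In particular $\Delta(0,b)=\|b\|$. Below, $x\star y$ stands for either $\Re(xy)$ or $\Im(xy)$.

\medskip\noindent\emph{Step 1: $\Delta(x\star y)\leq158\eta$ for $x,y\in\cR$.}

Write $x+iy=(z,w)$ and $q(x,y)=(z^*z,w^*w)$. Both entries of $q(x,y)$ have norm and seminorm at most $8$. So there are $u,v$ such that $(z^*z,u)$ and $(v,w^*w)$ lie in $8\cR$. By \eqref{matrix-eq}, the pair
\[
\left(\begin{pmatrix}1&z\\z^*&z^*z\end{pmatrix},\begin{pmatrix}1&w\\w^*&u\end{pmatrix}\right)
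\]
lies in $11\cR^\sharp$. Its first entry is positive, so its second is at least $-11\eta$. Compressing by the column with entries $-w$ and $1$ gives $u-w^*w\geq-55\eta$. Symmetrically, $v-z^*z\geq-55\eta$. Since $(v-z^*z,w^*w-u)\in16\cR$, we get $w^*w-u\geq-71\eta$. Hence $\Delta(q(x,y))\leq71\eta+8\eta=79\eta$. The claim follows from
\[
\Re(xy)=q\big(\tfrac{x+y}{2},0\big)-q\big(\tfrac{x-y}{2},0\big),\qquad\Im(xy)=\tfrac14\big(q(x,-y)-q(x,y)\big).
\]

\medskip\noindent\emph{Step 2: for $x,y\in B_1(\A)\times B_1(\B)$,}
\begin{equation}\label{almost-eq}
\Delta(x\star y)\leq\|x\|\Delta(y)+\Delta(x)\|y\|+162\eta.
\end{equation}

Choose $x',y'\in\cR$ with the same first entries as $x,y$. Then $\|x-x'\|=\Delta(x-x')\leq\Delta(x)+\eta$, and likewise for $y$. Also $\|y'\|\leq\min\{1,\|y\|+\eta\}$ and $\Delta(x)\leq2$. The first entry of $x\star y-x'\star y'$ is zero, and its norm is at most
\[
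\|x\|\|y-y'\|+\|x-x'\|\|y'\|\leq\|x\|\Delta(y)+\Delta(x)\|y\|+4\eta.
\]
Step 1 now gives \eqref{almost-eq}.

\medskip\noindent\emph{Step 3: a Leibniz seminorm.}

Let $\eps=23R\eta^{1/3}$, so that $2R\eta\leq\eps\leq2R$. Define
\[
N=\frac{\Delta}{\eps}+\frac{S}{2R},\qquad\TT(a,b)=\max\{\Lip(a),\Lip(b),N(a,b)\}.
\]
We claim that $\TT(x\star y)\leq\|x\|\TT(y)+\TT(x)\|y\|$. Let $\lambda$ be the midpoint of the convex hull of $\Sp(x)$, and let $x_0=x-\lambda$. Then $\|x_0\|=S(x)$ and $\|x\|=|\lambda|+\|x_0\|$. Decompose $y=\lambda'+y_0$ in the same way. Since
\[
\TT(x\star y)\leq|\lambda|\TT(y)+|\lambda'|\TT(x)+\TT(x_0\star y_0),
\]
we may assume that $\|x\|=S(x)$ and $\|y\|=S(y)$. We may also assume that $x,y\neq0$, and then that $\TT(x)=\TT(y)=1$. In particular $\|x\|,\|y\|\leq2R$. It remains to prove that $N(x\star y)\leq\|x\|+\|y\|$.

We always have $N(x\star y)\leq3\|x\|\|y\|/\eps$, which suffices if $\|x\|\leq\eps/3$ or $\|y\|\leq\eps/3$. Otherwise, apply \eqref{almost-eq} to $x/2R$ and $y/2R$, and use
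\[
S(x\star y)\leq\|x\|\|y\|=\|x\|S(y)+S(x)\|y\|-\|x\|\|y\|.
\]
This gives
\[
N(x\star y)\leq\|x\|N(y)+N(x)\|y\|+\frac{648R^2\eta}{\eps}-\frac{\eps^2}{18R}.
\]
The last two terms have a negative sum, because $23^3>18\cdot648$. The claim is proved.

\medskip\noindent\emph{Step 4: the tunnel.}

The seminorm $\TT$ is densely defined and lower semicontinuous, as $N$ is continuous. Since $S\leq2R\TT$, its kernel is $\R(1,1)$ and the diameter is finite. The set $B_1(\A\oplus\B)\subseteq B_1(\A)\times B_1(\B)$ is totally bounded. So $(\A\oplus\B,\TT)$ is a quantum compact metric space.

Let $a\in\sa{\A}$ with $\Lip(a)=1$ and $\mu(a)=0$. Then $a/R\in B_{1/R}(\A)$ has a partner $b/R\in B_{1/R}(\B)$, and $N(a,b)\leq R\eta/\eps+1/2\leq1$. So $\TT(a,b)=1$. It follows that $\Lip_\A$ is the quotient of $\TT$, and the same holds for $\Lip_\B$.

Let $\varphi\in\St(\A\oplus\B)$. If $\TT(a,b)\leq1$, then \eqref{Delta-eq} gives $|\mu(a)-\mu(b)|\leq\eps$ and
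\[
\min_{\psi\in\St(\B)}\big(\varphi(a,b)-\psi(b)\big)=\varphi(a,b)-\max\Sp(b)\leq\eps.
\]
The expression is affine in each of $\psi$ and $(a,b)$, and continuous on the compact convex set $\St(\B)$. By the minimax theorem \cite{Fan}, a single $\psi$ works for all $(a,b)$ with $\TT(a,b)\leq1$. By symmetry, the extent is at most $\eps$. Thus $\prop{1,0}(\bA,\bB)\leq23R(2R\gamma)^{1/3}$, and we let $\gamma$ decrease to $\dist(\bA,\bB)$.
\end{proof}

\begin{theorem}\label{compact-thm}
Let $\bA_n$ and $\bA$ be pointed quantum compact metric spaces, and let $C\geq1$ and $D\geq0$. The following are equivalent:
\begin{enumerate}
\item $\prop{1,0}(\bA_n,\bA)\to0$;
\item $\prop{C,D}(\bA_n,\bA)\to0$;
\item $\dist(\bA_n,\bA)\to0$, and the diameters of the $\bA_n$ are bounded.
\end{enumerate}
They hold whenever $\Eth(\bA_n,\bA)\to0$ for some choice of topographies.
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Theorem \ref{holder-thm}. Consider a tunnel witnessing $\prop{C,D}<\chi\leq1/2$. It embeds the two state spaces isometrically in $\St(\D)$, at Hausdorff distance at most $\chi$. So their diameters differ by at most $2\chi$. The definition of the extent gives $\|d\|\leq\|\pi_jd\|+\chi\TT(d)$. Each $a\in B_1(\A_j)$ has a lift with $\TT(\hat a)\leq\Lip(a)+\chi$, and then $\|\hat a\|\leq1+2\chi$. With $e=1$, we have a $(2\chi,2C+D)$-link. So (2) implies (3) by Lemma \ref{link-lemma}. Finally, convergence for $\Eth$ implies (3) by Theorem \ref{meta-thm} and the convergence of diameters.
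\end{proof}

In \cite[Section 5.1]{L25}, the conclusion drawn from $\Eth(\bA_n,\bA)\to0$ is (2) with $(C,D)=(2,4r)$, where $r$ exceeds the diameter of $\bA$. The next corollary should be compared with \cite{Lcomp}, where the spaces are assumed to be limits of finite dimensional ones.

\begin{corollary}\label{gromov-cor}
A class of quantum compact metric spaces is relatively compact for the dual propinquity if, and only if, the diameters of its state spaces are bounded and, for each $\eps>0$, its state spaces have $\eps$-nets of bounded cardinality.
\end{corollary}

\begin{proof}
The propinquity dominates the Gromov-Hausdorff distance between state spaces, so the conditions are necessary. Conversely, assume them, with diameters at most $R\geq1$, and choose arbitrary base states. Then $\osc(\bA,t)\leq Rt$. Given an $\eps$-net of $m$ states, sort the elements of $B_1(\A)$ by their values on the net, up to $\eps$. This gives at most $(1+2/\eps)^m$ cells of norm diameter at most $3\eps$. So the class is tight. It is totally bounded for $\dist$ by Theorem \ref{polish-thm}, hence for the propinquity by Theorem \ref{holder-thm}. The propinquity is complete, which concludes the proof.
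\end{proof}

\begin{example}\label{M2-ex}
The converse of Theorem \ref{meta-thm} fails. On $M_2(\CC)$, let $\mu(a)=a_{11}$ and $\Lip_n(a)=\|[\tau_3,a]\|+\frac1n\|[\tau_1,a]\|$. The matrix unit $e=e_{11}$ has $\cost(1-e)=1/n$, and $e(a-\mu(a))e=0$. By \eqref{cutoff-eq}, there is $g$ of cost $4/\sqrt n$ with $a\approx_g\mu(a)$ for all self-adjoint contractions $a$. Lemma \ref{perturb-lemma}, applied to the pairs of equal scalars, shows that these spaces converge to the one-point space for $\dist$.

Now take a $1$-tunnel to the one-point space, of extent less than $\chi$. Lift $\tau_1$ to $d$ with $\|d\|_{\TT,1}\leq3$, so that $\TT(d^2)\leq18$. Comparing the base states on $d$ and $d^2$ gives $|\pi_2d|\leq3\chi$ and $|1-(\pi_2d)^2|\leq18\chi$. Hence $\chi>1/19$, for every $n$ and every topography.
\end{example}

\subsection{The Classical Case}

A pointed proper metric space $(X,d,x_0)$ gives a proper space $\bX=(C_0(X),\Lip_d,\delta_{x_0})$, where $\Lip_d$ is the Lipschitz constant. Here (P1) follows from the Arzel\`a-Ascoli theorem, (P2) from the density of finitely supported probability measures, and (P3) from the functions $\max\{0,1-d(x_0,\cdot)/n\}$.

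Say that $(X,x_0)$ and $(Y,y_0)$ are \emph{$\eps$-close} when their metrics extend to a metric on $Z=X\sqcup Y$ for which $d(x_0,y_0)\leq\eps$, and each point of either space within $1/\eps$ of its base point is within $\eps$ of the other space. Pointed Gromov-Hausdorff convergence means $\eps_n$-closeness with $\eps_n\to0$. Gromov's theorem \cite{Gromov} states that a sequence has a subsequence converging to a pointed proper space when, for all $R,\rho>0$, the $\rho$-separated subsets of the balls of radius $R$ about the base points have bounded cardinality.

\begin{lemma}\label{classical-lemma}
If $(X,x_0)$ and $(Y,y_0)$ are $\eps$-close, then $\dist(\bX,\bY)\leq4\eps$.
\end{lemma}

\begin{proof}
The space $Z$ is proper. Let $\cR$ consist of the pairs of restrictions of elements of $B_1(C_0(Z)^+)$. Let $a\in B_t(C_0(X)^+)$ have scalar part $\lambda$, and consider its McShane extensions \cite{McShane}
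\[
f_-=\sup_{x\in X}\big(a(x)-td(x,\cdot)\big),\qquad f_+=\inf_{x\in X}\big(a(x)+td(x,\cdot)\big).
\]
The function $\max\{f_-,\min\{\lambda,f_+\}\}$ extends $a$, is $t$-Lipschitz, takes values in $[-1,1]$, and tends to $\lambda$ at infinity. So $\cR$ is a $0$-coupling, on which the base states differ by at most $\eps$.

Let $F\subseteq\cR^\sharp$, and let $g\geq0$ dominate $F_1$. Since the constant $1$ dominates $F_1$, we may assume $\cost(g)\leq1$. Each member of $F$ comes from a matrix-valued function on $Z$ whose largest eigenvalue $u$ is $1$-Lipschitz and at most $1$. If $y\in Y$ and $d(y_0,y)\leq1/\eps$, then comparison with a nearby point of $X$ gives $u(y)\leq g(x_0)+\Lip(g)(d(y_0,y)+2\eps)+\eps$. So $F_2$ is dominated by
\[
\min\big\{1,\ g(x_0)+3\eps+(\Lip(g)+\eps)d(y_0,\cdot)\big\}\in1+C_0(Y),
\]
whose cost is at most $\cost(g)+4\eps$. By symmetry, $\dis\cR\leq4\eps$.
\end{proof}

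\begin{theorem}\label{classical-thm}
The map $(X,d,x_0)\mapsto\bX$ is a homeomorphism from the isometry classes of pointed proper metric spaces, with the pointed Gromov-Hausdorff topology, onto a closed subset of $\mathscr{P}$. In particular, if classical spaces converge to a classical space for $\Eth$, or for every $\eth_r$, then they converge in the pointed Gromov-Hausdorff sense.
\end{theorem}

\begin{proof}
The map is continuous by Lemma \ref{classical-lemma}. It is injective by Gelfand duality and the formula $d(x,y)=\mk_{\Lip_d}(\delta_x,\delta_y)$.

Let $R\geq1\geq\rho>0$, and let $x_1,\dots,x_k$ be points within $R$ of $x_0$, at mutual distances at least $\rho$. The functions $f_i=\max\{0,\rho-d(x_i,\cdot)\}$ lie in $B_1(C_0(X)^+)$, and $(f_i-f_j)(x_i)=\rho$ for $i\neq j$. A positive $g$ with $\cost(g)<\rho/R$ satisfies $g(x_i)<\rho$. So the $f_i$ lie in distinct cells, and $k\leq\cov(\bX^+,\rho/R)$.

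Now let $\bX_n\to\bA$ in $\mathscr{P}$. This sequence is tight. By Gromov's theorem, each subsequence has a further subsequence converging, in the pointed Gromov-Hausdorff sense, to some $(Y,y_0)$. By continuity, $\bA=\bY$ in $\mathscr{P}$, so the image is closed. By injectivity, $(Y,y_0)$ does not depend on the subsequence, so the whole sequence converges to it. The last assertion follows from Theorem \ref{meta-thm}.
\end{proof}

\begin{remark}
The two-point spaces $\{0,n\}$, based at $0$, converge to a point in the pointed Gromov-Hausdorff sense. They do not do so for $\Eth$, since their diameters diverge. The implication from Gromov-Hausdorff convergence in \cite[Section 5.2]{L25} should therefore be read as a statement about the $\eth_r$, or with convergence of diameters as an added hypothesis.
\end{remark}

\section{A noncompact noncommutative example}

We close by showing that Moyal planes converge to the Euclidean plane. Rieffel's method of Berezin symbols \cite{Rsphere} applies directly to $\dist$, with no tunnel to build.

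\begin{lemma}\label{ucp-lemma}
Let $\Phi:\E_1\to\E_2$ and $\Psi:\E_2\to\E_1$ be unital $2$-positive maps between Leibniz triples, which do not increase $\Lip$, with $\mu\circ\Phi=\mu$. Suppose that $\|\Psi\Phi a-a\|\leq\eps\Lip(a)$ and $\|\Phi\Psi b-b\|\leq\eps\Lip(b)$ for all self-adjoint $a,b$. Then $\dist(\bE_1,\bE_2)\leq3\eps$.
\end{lemma}

\begin{proof}
Let $\cR=\{(a,\Phi a):a\in B_1(\E_1)\}$. The map $\Phi$ does not increase costs. Since $\mu\circ\Psi=\mu\circ\Phi\Psi$, the map $\Psi$ multiplies them by at most $1+\eps$. For $F\subseteq\cR^\sharp$, we get
\[
\cp F_2\leq\cp F_1\leq\cp\Psi F_2+\eps\leq(1+\eps)\cp F_2+\eps.
\]
So $\dis\cR\leq2\eps$. For $b\in B_t(\E_2)$, we have $\Psi b\in B_t(\E_1)$, $(\Psi b,\Phi\Psi b)\in\cR$ and $b\approx_\eps\Phi\Psi b$. Lemma \ref{perturb-lemma} applies.
\end{proof}

Let $\K$ be the algebra of compact operators on $L^2(\R)$, and let $W(x,y)=\exp(i(yQ-xP))$ be the Weyl operators, where $Q$ and $P$ are position and momentum. For $\theta>0$, let $\R^2$ act by $\beta_z=\operatorname{Ad}W(z/\sqrt\theta)$, and set
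\[
\Lip_\theta(a)=\sup_{z\neq0}\frac{\|\beta_z(a)-a\|}{|z|}.
\]
Let $q$ be the projection onto the Gaussian $e^{-x^2/2}$, and let $\mu=\operatorname{Tr}(q\,\cdot)$. The Moyal plane was studied as a quantum locally compact metric space in \cite{L13}.

\begin{theorem}
The triple $\bA_\theta=(\K,\Lip_\theta,\mu)$ is a proper space. Its distance to the Euclidean plane, based at the origin, is at most $4\sqrt\theta$.
\end{theorem}

\begin{proof}
The same formulas make $\K^+=\K+\CC1$ a Leibniz triple; the domain is dense because $\beta$ is strongly continuous on $\K$. Put
\[
\Phi(a)(z)=\operatorname{Tr}(a\beta_z(q)),\qquad\Psi(f)=\frac{1}{2\pi\theta}\int_{\R^2}f(z)\beta_z(q)\,dz.
\]
We use the following standard facts about coherent states \cite{Werner}. These are unital completely positive maps between $\K^+$ and $C_0(\R^2)^+$, which send $\K$ and $C_0(\R^2)$ into each other and intertwine $\beta$ with the translations. Their two composites are the averages of the respective actions against the density $(2\pi\theta)^{-1}e^{-|z|^2/2\theta}$. The first absolute moment of this density is $\sqrt{\pi\theta/2}$. Lemma \ref{ucp-lemma} gives the bound $3\sqrt{\pi\theta/2}\leq4\sqrt\theta$.

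It remains to see that $\bA_\theta$ is proper. The image under $\Psi$ of an exhaustive sequence of the plane is an exhaustive sequence $(h_n)$ in $\K$. For $c\in\sa{\K}$, the set $cB_1(\K^+)c$ is totally bounded because $c$ is compact. If $x_n\in B_{t_n}(\K^+)$ and $t_n\to0$, then every weak operator cluster point of $x_n-\mu(x_n)$ commutes with the Weyl operators and is annihilated by $\mu$. By irreducibility it is zero, so $\|c(x_n-\mu(x_n))c\|\to0$.

These are the only facts used in the proof of Lemma \ref{tight-lemma}. So $\K^+$ is tight and its core contains $\K$. The core does not contain $1$, because $\|1-h_n\|=1$ while $\cost(1-h_n)\to0$. Hence the core is $\K$, and Theorem \ref{core-thm} completes the proof.
\end{proof}

\end{document}
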